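\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{assumptions}{The Assumptions}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=\textup{(\roman*)}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\Ptop}{P_{\mathrm{top}}}
\newcommand{\amin}{\alpha_{\min}}
\newcommand{\amax}{\alpha_{\max}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\inte}{inte}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\post}{post}
\DeclareMathOperator{\sgn}{sgn}
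\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Subsystems and a packing inequality]{Thermodynamic formalism for subsystems of expanding Thurston maps via a packing inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Z.~Li, X.~Shi, and Y.~Zhang proved that a strongly irreducible subsystem of an expanding Thurston map, with a H\"older continuous potential, satisfies the Variational Principle and has an equilibrium state. They deduced large deviation asymptotics for expanding Thurston maps. We give short proofs of both theorems in their full generality. The proofs rest on one elementary packing inequality for tiles, which bounds the partition sums and shows at the same time that the invariant Jordan curve is negligible. No transfer operator, ergodic theorem, or theory of Gibbs measures on shift spaces is used.
\end{abstract}

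\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

A branched covering of the $2$-sphere of degree at least two is called a Thurston map if all its critical points have finite orbits. Guided by Sullivan's dictionary between rational maps and Kleinian groups, M.~Bonk and D.~Meyer \cite{BM17} and P.~Ha\"issinsky and K.~M.~Pilgrim \cite{HP09} singled out the \emph{expanding} ones. Such a map cuts the sphere into finer and finer \emph{tiles}, and it admits \emph{visual metrics} in which the tiles shrink exponentially fast.

Z.~Li \cite{Li18} showed that an expanding Thurston map has exactly one equilibrium state for each H\"older continuous potential. T.~Das, F.~Przytycki, G.~Tiozzo, M.~Urba\'nski, and A.~Zdunik \cite{DPTUZ21} gave another proof by symbolic coding, together with large deviation estimates on the logarithmic scale. Z.~Li, X.~Shi, and Y.~Zhang \cite{LSZ23} then introduced \emph{subsystems}, in which only some of the tiles of the first level are kept. The resulting invariant sets include Sierpi\'nski carpets and gaskets. The theory was developed further in \cite{LS24a,LS24b}.

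The pressure of a subsystem is defined by counting tiles, whereas entropy counts orbits. The two counts are not obviously comparable, since exponentially many tiles meet at a periodic critical point. In \cite{LSZ23} they are compared through local degree matrices and through the eigenmeasures and eigenfunctions of split Ruelle operators. The purpose of this paper is to obtain the two main theorems of \cite{LSZ23} by a direct count.

\subsection{Main results}

Let $f\colon S^2\to S^2$ be an expanding Thurston map, and let $\CC$ be a Jordan curve containing the postcritical set $\post f$. For $n\in\N_0$, the set $\X^n$ of \emph{$n$-tiles} consists of the closures of the components of $S^2\setminus f^{-n}(\CC)$. The \emph{color} of $X\in\X^n$ is the $0$-tile $c(X):=f^n(X)$.

A \emph{subsystem} is a restriction $F=f|_{\dom F}$, where $\dom F=\bigcup\mathfrak X$ for a non-empty set $\mathfrak X\subseteq\X^1$. The \emph{$n$-tiles of $F$} are those on which $F^n$ is defined, and they determine the \emph{tile maximal invariant set} $\Omega$:
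\[
 \DD^n:=\{X\in\X^n : f^i(X)\subseteq\dom F\text{ for }0\leq i<n\},
 \qquad \Omega:=\bigcap_{n\in\N}\bigcup\DD^n .
\]
The subsystem is \emph{strongly irreducible} if for any two $0$-tiles $A$ and $B$, equal or not, some tile of $F$ of positive level lies in $A\setminus\CC$ and has color $B$. For $\phi\in C(S^2)$, write $S_n\phi:=\sum_{i=0}^{n-1}\phi\circ f^i$ and define the \emph{pressure of the subsystem} by
\[
 P(F,\phi):=\liminf_{n\to+\infty}\frac1n\log Z_n(F,\phi),
 \qquad Z_n(F,\phi):=\sum_{X\in\DD^n}\exp\Bigl(\max_X S_n\phi\Bigr).
\]

\begin{theorem}[{\cite[Theorem~1.1]{LSZ23}}]\label{thm:VP}
Suppose that $f$ is an expanding Thurston map, $\CC$ is a Jordan curve with $\post f\subseteq\CC$ and $f(\CC)\subseteq\CC$, and $\phi\colon S^2\to\R$ is H\"older continuous in a visual metric for $f$. Then every strongly irreducible subsystem $F$ satisfies
\[
 P(F,\phi)=\sup\Bigl\{h_\nu(F|_\Omega)+\int_\Omega\phi\dd\nu : \nu\in\MM(\Omega,F|_\Omega)\Bigr\},
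\]
and the supremum is attained. In particular, $F|_\Omega$ has an equilibrium state for $\phi|_\Omega$.
\end{theorem}

The second theorem concerns $f$ itself and does not assume an invariant curve. Let $\mu_\phi$ be the unique equilibrium state for $f$ and $\phi$, and put $\gamma_\phi:=\int\phi\dd\mu_\phi$. The means $\int\phi\dd\nu$ of the measures $\nu\in\MM(S^2,f)$ fill a compact interval $[\amin,\amax]$. On this interval the \emph{rate function} is
\begin{equation}\label{eq:rate}
 I(\alpha):=\inf\Bigl\{\Ptop(f,\phi)-h_\nu(f)-\alpha : \nu\in\MM(S^2,f),\ \int\phi\dd\nu=\alpha\Bigr\},
\end{equation}
where $\Ptop$ is the classical topological pressure.

\begin{theorem}[{\cite[Theorem~1.2]{LSZ23}}]\label{thm:LD}
Suppose that $f$ is an expanding Thurston map and $\phi\colon S^2\to\R$ is H\"older continuous in a visual metric for $f$. Then for every $\alpha\in(\amin,\amax)$ there is a constant $C_\alpha>0$ such that
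\[
 \mu_\phi\bigl(\bigl\{x\in S^2 : \sgn(\alpha-\gamma_\phi)\,(S_n\phi(x)-n\alpha)\geq0\bigr\}\bigr)
 \leq C_\alpha e^{-nI(\alpha)}\qquad\text{for all }n\in\N .
\]
\end{theorem}

\begin{remark}
In \cite{LSZ23} it is also assumed that $n$ is large and that $\phi$ is not co-homologous to a constant. Our proof does not refer to either assumption. The corollaries in \cite{LSZ23} for rational maps follow as they do there, because for such maps the chordal metric and the visual metrics have the same H\"older continuous functions.
\end{remark}

\subsection{Strategy and organization of the paper}

Tiles can be concatenated like words, and their natural weights are multiplicative up to a constant. Strong irreducibility places inside each tile $X$ of $F$ a slightly smaller tile $\widehat X$ that avoids the boundary of $X$ and has the color of the $0$-tile containing it. Disjoint tiles of this kind in one $0$-tile can be concatenated freely. Their total weight is therefore bounded, for otherwise the partition sums would grow faster than the pressure allows. This is the packing inequality (Lemma~\ref{lem:packing}).

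We apply it twice. For the tiles of one level, it bounds the partition sums. For the tiles that touch $\CC$, taken over an arithmetic progression of levels, it shows that their weights are summable. A limit of weighted orbit measures then gives no mass to $\CC$ and little mass to each tile, so it has large entropy. This proves Theorem~\ref{thm:VP}. The same two estimates bound the exponential moments of $S_n\phi$, and Theorem~\ref{thm:LD} follows from Markov's inequality.

Several of the ideas are classical. The packing inequality is a weighted form of the Kraft--McMillan inequality, and we prove it by taking powers, as J.~Karush did \cite{Ka61}. The limit measure is that of M.~Misiurewicz \cite{Mi76}. Deriving Gibbs bounds from bounded partition sums goes back to R.~Bowen \cite{Bo74}; see the survey by V.~Climenhaga and D.~J.~Thompson \cite{CT20}. The last step of Theorem~\ref{thm:LD} is H.~Chernoff's bound \cite{Ch52}. The routine facts in Section~\ref{sec:subsystems}, the comparison with separated sets, and the passage to an iterate have counterparts in \cite{LSZ23}. We prove them again, and use no result of that paper.

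The closest alternative is symbolic. For $F=f$, Z.~Li and T.~Zheng \cite{LZ23} code the sphere by sequences of $1$-tiles and compare the pressure of $f$ with the pressure on $\CC$. One could code a subsystem in the same way and push forward the Gibbs measure of \cite{Bo75}. That route needs the existence theorem for Gibbs measures on irreducible subshifts of finite type, and a further argument that the coding loses no entropy. Here Lemma~\ref{lem:packing} does the work of both. On the other hand, we do not recover the eigenfunctions, Jacobians, and lower Gibbs bounds that \cite{LSZ23} obtains on the way to the two theorems.

Sections~\ref{sec:notation}--\ref{sec:assumptions} contain the notation, the results we quote, and the standing assumptions. Section~\ref{sec:subsystems} introduces products and weights of tiles. Theorem~\ref{thm:VP} is proved in Section~\ref{sec:thermo}, and Theorem~\ref{thm:LD} in Section~\ref{sec:LD}.

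\section{Notation}\label{sec:notation}

We write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. The uniform norm is $\|\cdot\|_\infty$, the Dirac measure at $x$ is $\delta_x$, and $\sgn0=0$. For a continuous self-map $g$ of a compact metric space $M$, the set of invariant Borel probability measures is $\MM(M,g)$, and the entropy of $\nu\in\MM(M,g)$ is $h_\nu(g)$. Birkhoff sums for $g$ are written $S^g_n\psi$.

A tile is always considered together with its level: we write $|X|=n$ for $X\in\X^n$. Its \emph{interior} $\inte X:=X\setminus f^{-n}(\CC)$ is the component of $S^2\setminus f^{-n}(\CC)$ whose closure is $X$. It is non-empty and meets no other $n$-tile.

\section{Preliminaries}\label{sec:prelim}

\subsection{Thermodynamic formalism}

We need only textbook facts, valid for every continuous self-map $g$ of a compact metric space $(M,d)$ and every $\psi\in C(M)$; see \cite[Chapters~4, 8, and~9]{Wa82}.

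A set $E\subseteq M$ is \emph{$(n,\varepsilon)$-separated} if distinct points $x,y\in E$ satisfy $d(g^i(x),g^i(y))\geq\varepsilon$ for some $0\leq i<n$. With the supremum taken over all such sets,
\[
 \Ptop(g,\psi):=\lim_{\varepsilon\to0^+}\limsup_{n\to+\infty}\frac1n\log\sup_E\sum_{x\in E}e^{S^g_n\psi(x)} .
\]
The classical Variational Principle is the identity
\begin{equation}\label{eq:classical}
 \Ptop(g,\psi)=\sup\Bigl\{h_\nu(g)+\int\psi\dd\nu : \nu\in\MM(M,g)\Bigr\},
\end{equation}
and a maximizing measure is an \emph{equilibrium state}. The function $\nu\mapsto h_\nu(g)$ is affine. For $q\in\N$,
\begin{equation}\label{eq:iterate}
 \Ptop(g^q,S^g_q\psi)=q\Ptop(g,\psi)\qquad\text{and}\qquad h_\nu(g^q)=qh_\nu(g).
\end{equation}

\subsection{Thurston maps}

A Thurston map is \emph{expanding} if the diameters of its $n$-tiles tend to zero uniformly as $n\to+\infty$. Visual metrics are defined in \cite[Chapter~8]{BM17}; they induce the topology of $S^2$. The next two propositions list everything we use about tiles and visual metrics.

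\begin{proposition}[M.~Bonk \& D.~Meyer {\cite[Propositions~5.16, 8.4, and~12.5, Lemma~5.17]{BM17}}]\label{prop:tiles}
Let $f$ be an expanding Thurston map with a visual metric $d$, and let $\CC\supseteq\post f$ be a Jordan curve with $f(\CC)\subseteq\CC$. For $n,m\in\N_0$ the following hold:
\begin{enumerate}
\item\label{it:cell} There are $2(\deg f)^n$ tiles of level $n$, and they cover $S^2$. The map $f^n$ sends each $(n+m)$-tile homeomorphically onto an $m$-tile. For $Y\in\X^m$, the set $f^{-n}(Y)$ is the union of the $(n+m)$-tiles sent onto $Y$.
\item\label{it:pull} If $X\in\X^n$, $Y\in\X^m$, and $Y\subseteq f^n(X)$, then $(f^n|_X)^{-1}(Y)\in\X^{n+m}$.
\item\label{it:nest} Each $(n+m)$-tile lies in exactly one $n$-tile.
\item\label{it:diam} Each $n$-tile has diameter at most $C\Lambda^{-n}$, where $C\geq1$ and $\Lambda>1$ do not depend on $n$.
\end{enumerate}
\end{proposition}

When $f(\CC)\subseteq\CC$, the sets $f^{-n}(\CC)$ increase with $n$. Hence, for tiles $X$ and $X'$,
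\begin{equation}\label{eq:inte}
 X'\subseteq X\ \text{ and }\ |X'|\geq|X|\quad\Longrightarrow\quad\inte X'\subseteq\inte X .
\end{equation}

\begin{proposition}[M.~Bonk \& D.~Meyer {\cite[Proposition~8.3 and Theorem~15.1]{BM17}}]\label{prop:curve}
Let $f$ be an expanding Thurston map with a visual metric $d$. Then $f$ is Lipschitz in $d$, and each iterate $f^q$ is an expanding Thurston map for which $d$ is a visual metric. For all large $q$ there is a Jordan curve $\CC\supseteq\post f=\post f^q$ with $f^q(\CC)\subseteq\CC$.
\end{proposition}

The statement of Theorem~\ref{thm:LD} presupposes the following result. We use it only in Section~\ref{sec:LD}, to recognize $\mu_\phi$ as a measure that we construct.

\begin{theorem}[Z.~Li {\cite[Theorem~1.1]{Li18}}]\label{thm:unique}
An expanding Thurston map has exactly one equilibrium state for each potential that is H\"older continuous in a visual metric.
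\end{theorem}

\section{The Assumptions}\label{sec:assumptions}

The following hypotheses, which are those of Theorem~\ref{thm:VP}, are in force throughout Sections~\ref{sec:subsystems} and~\ref{sec:thermo}.

\begin{assumptions}\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item $f$ is an expanding Thurston map and $d$ is a visual metric for $f$.
\item $\CC\supseteq\post f$ is a Jordan curve with $f(\CC)\subseteq\CC$.
\item $F=f|_{\bigcup\mathfrak X}$ is a strongly irreducible subsystem. For each pair $A,B\in\X^0$ we fix a tile $Y_{A,B}$ of $F$ of positive level with $Y_{A,B}\subseteq\inte A$ and $c(Y_{A,B})=B$. The largest level of these four tiles is $L$.
\item $\phi\colon S^2\to\R$ satisfies $|\phi(x)-\phi(y)|\leq H\,d(x,y)^\beta$ for some $H\geq0$ and $\beta\in(0,1]$.
\end{enumerate}
\end{assumptions}

\section{Subsystems}\label{sec:subsystems}

\subsection{Products of tiles}

For $X\in\X^n$ and $Y\in\X^m$ with $Y\subseteq c(X)$, put
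\[
 XY:=(f^n|_X)^{-1}(Y)=X\cap f^{-n}(Y).
\]
By Proposition~\ref{prop:tiles}~\ref{it:pull}, this is an $(n+m)$-tile. It lies in $X$ and has the color of $Y$. Longer products are bracketed from the right, so that $X_1X_2X_3=X_1(X_2X_3)$.

\begin{lemma}\label{lem:product}
Under the Assumptions, the following hold for $n,m\in\N_0$:
\begin{enumerate}
\item\label{it:factor} Each $(n+m)$-tile equals $XY$ for exactly one pair $(X,Y)\in\X^n\times\X^m$.
\item\label{it:sub} A product $XY$ is a tile of $F$ if and only if $X$ and $Y$ are.
\item\label{it:omega} $\DD^n\neq\emptyset$, and $\Omega$ is a compact subset of $\dom F$ with $F(\Omega)\subseteq\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{it:factor} An $(n+m)$-tile $Z$ equals $XY$ precisely when $X$ is the $n$-tile containing $Z$ and $Y=f^n(Z)$.

\ref{it:sub} A tile of positive level lies in a unique $1$-tile $T$. By \eqref{eq:inte} it meets $\inte T$, so it lies in $\dom F$ if and only if $T\in\mathfrak X$. For $i<|X|$, the tiles $f^i(XY)\subseteq f^i(X)$ have the same $T$. For $i\geq|X|$, we have $f^i(XY)=f^{i-|X|}(Y)$. The claim follows.

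\ref{it:omega} The powers of $Y_{A,A}$ are tiles of $F$ of arbitrarily high level, and their initial factors give an element of each $\DD^n$. The remaining claims hold because $\bigcup\DD^1=\dom F$ and $f$ maps tiles in $\DD^{n+1}$ to tiles in $\DD^n$.
\end{proof}

\subsection{Weights of tiles}

If $x$ and $y$ lie in one $n$-tile, then $d(f^i(x),f^i(y))\leq C\Lambda^{i-n}$ for $0\leq i<n$. Summing a geometric series gives
\begin{equation}\label{eq:distortion}
 |S_n\phi(x)-S_n\phi(y)|\leq D:=HC^\beta/(\Lambda^\beta-1).
\end{equation}
The number $P:=P(F,\phi)$ is finite, since $\DD^n$ has at least one and at most $2(\deg f)^n$ elements. We define the \emph{weight} of $X\in\X^n$ by
\[
 w(X):=\begin{cases}\exp\bigl(\max_XS_n\phi-nP\bigr)&\text{if }X\in\DD^n,\\ 0&\text{otherwise.}\end{cases}
\]
For a set $E\subseteq S^2$, let
\[
 W_n(E):=\sum_{X\in\X^n,\ X\cap E\neq\emptyset}w(X),
 \qquad W_n:=W_n(S^2)=e^{-nP}Z_n(F,\phi).
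\]

\begin{lemma}\label{lem:weights}
Under the Assumptions, every product $XY$ satisfies
\begin{equation}\label{eq:mult}
 e^{-D}w(X)w(Y)\leq w(XY)\leq w(X)w(Y).
\end{equation}
Moreover, $W_n\geq1$ for all $n\in\N$, and $\frac1n\log W_n\to0$ as $n\to+\infty$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:product}~\ref{it:sub}, we may assume that $X\in\DD^n$ and $Y\in\DD^m$. The upper bound in \eqref{eq:mult} comes from $S_{n+m}\phi=S_n\phi+(S_m\phi)\circ f^n$. For the lower bound, evaluate this identity at a point $z\in XY$ for which $f^n(z)$ maximizes $S_m\phi$ on $Y$, and apply \eqref{eq:distortion} on $X$.

The upper bound and Lemma~\ref{lem:product}~\ref{it:factor} give $W_{n+m}\leq W_nW_m$. By Fekete's lemma, $\frac1n\log W_n$ converges to its infimum. The limit is $0$ by the definition of $P$.
\end{proof}

\section{Thermodynamic formalism for subsystems}\label{sec:thermo}

\subsection{The packing inequality}

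For a tile $X$ of $F$, let $A$ be the $0$-tile containing $X$, and define
\[
 \widehat X:=X\,Y_{c(X),A}.
\]
This is a tile of $F$ that lies in $A$ and has color $A$. Put $\kappa:=\min_{A,B}w(Y_{A,B})>0$. Since $f^{|X|}(\widehat X)$ misses $\CC$, and by \eqref{eq:mult},
\begin{equation}\label{eq:hat}
 \widehat X\subseteq\inte X\subseteq S^2\setminus\CC,\qquad
 |\widehat X|\leq|X|+L,\qquad w(\widehat X)\geq\kappa e^{-D}w(X).
\end{equation}

\begin{lemma}[Packing inequality]\label{lem:packing}
Under the Assumptions, let $\FF$ be a family of tiles of $F$, of arbitrary levels, such that the sets $\widehat X$, $X\in\FF$, are pairwise disjoint. Then
\[
 \sum_{X\in\FF}w(X)\leq K:=2e^{2D}/\kappa .
\]
\end{lemma}

\begin{proof}
There are only two $0$-tiles. So it suffices to treat a finite family $\FF$ whose members lie in one $0$-tile $A$, and to show for it that
\[
 s:=\kappa e^{-2D}\sum_{X\in\FF}w(X)\leq1 .
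\]
All the tiles $\widehat X$, $X\in\FF$, lie in $A$ and have color $A$. Hence the product $\widehat X_1\cdots\widehat X_k$ is defined for every $(X_1,\dots,X_k)\in\FF^k$.

Different $k$-tuples have disjoint products, by induction on $k$. Indeed, if the first entries differ, then the products lie in disjoint sets $\widehat X_1$ and $\widehat X_1'$. If the first entries agree, then the products are preimages of disjoint sets under the same map.

By \eqref{eq:mult} and \eqref{eq:hat}, the product $\widehat X_1\cdots\widehat X_k$ has weight at least $\prod_{i=1}^k\kappa e^{-2D}w(X_i)$. Its level is at most $kM$, where $M:=\max_{X\in\FF}|\widehat X|$. Summing over $\FF^k$, we obtain
\[
 s^k\leq\sum_{n=0}^{kM}W_n .
\]
By Lemma~\ref{lem:weights}, the right-hand side grows subexponentially in $k$. Therefore $s\leq1$.
\end{proof}

\begin{proposition}[Key bounds]\label{prop:key}
Under the Assumptions,
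\[
 W_n\leq K\quad\text{for all }n\in\N_0,\qquad\text{and}\qquad\sum_{j=1}^{+\infty}W_{jL}(\CC)\leq K .
\]
\end{proposition}

\begin{proof}
Distinct tiles $X,X'$ of $F$ of the same level have disjoint interiors, so $\widehat X\cap\widehat{X'}=\emptyset$. Lemma~\ref{lem:packing} with $\FF=\DD^n$ gives the first bound.

For the second, let $\FF$ consist of the tiles of $F$ that meet $\CC$ and whose level is a positive multiple of $L$. It remains to check that $\widehat X\cap\widehat{X'}=\emptyset$ for $X,X'\in\FF$ with $|X|<|X'|$. We have $|\widehat X|\leq|X|+L\leq|X'|$, so $X'$ lies in a tile $Z$ of level $|\widehat X|$. The tile $Z$ meets $\CC$ and $\widehat X$ does not, so $Z\neq\widehat X$. Thus $\widehat X$ misses $\inte Z$, which contains $\widehat{X'}$ by \eqref{eq:inte} and \eqref{eq:hat}.
\end{proof}

\subsection{Invariant measures}

\begin{proposition}\label{prop:measure}
Under the Assumptions, there exists $\mu\in\MM(S^2,f)$ such that $\mu(\Omega)=1$, $\mu(f^{-n}(\CC))=0$ for all $n\in\N_0$, and
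\begin{equation}\label{eq:gibbs}
 \mu(X)\leq K^2w(X)\qquad\text{for every tile }X .
\end{equation}
\end{proposition}

\begin{proof}
Choose a point $x_X$ in each tile $X$, and define probability measures
\[
 \nu_N:=\frac1{W_N}\sum_{X\in\X^N}w(X)\,\delta_{x_X},\qquad
 \mu_N:=\frac1N\sum_{k=0}^{N-1}f^k_*\nu_N\qquad(N\in\N).
\]
Let $\mu$ be a weak$^*$ subsequential limit of $(\mu_N)$. It is $f$-invariant, because $f_*\mu_N-\mu_N$ has total variation at most $2/N$. We claim that
\begin{equation}\label{eq:outer}
 \mu(E)\leq K^2W_n(E)\qquad\text{for all Borel sets $E\subseteq S^2$ and all $n\in\N_0$.}
\end{equation}

Let $U$ be the complement of the union of the $n$-tiles that miss $E$. Then $U$ is open, $E\subseteq U$, and every $n$-tile that meets $U$ meets $E$. For $0\leq k\leq N-n$, factor each $N$-tile as $X=X_1X_2X_3$, with factors of levels $k$, $n$, and $N-k-n$. Since $f^k(x_X)\in X_2$, the relation $f^k(x_X)\in U$ forces $X_2$ to meet $E$. By \eqref{eq:mult}, Proposition~\ref{prop:key}, and $W_N\geq1$,
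\[
 f^k_*\nu_N(U)\leq\frac{W_k\,W_n(E)\,W_{N-k-n}}{W_N}\leq K^2W_n(E).
\]
At most $n$ values of $k$ remain, so $\mu_N(U)\leq K^2W_n(E)+n/N$. As $U$ is open, this bound passes to the weak$^*$ limit, and \eqref{eq:outer} follows.

Take $E=\CC$ in \eqref{eq:outer}. Since $W_{jL}(\CC)\to0$ by Proposition~\ref{prop:key}, we get $\mu(\CC)=0$. By invariance, $\mu(f^{-n}(\CC))=0$ for all $n$. Next take $E=\inte X$ with $X\in\X^n$. This gives $\mu(X)=\mu(\inte X)\leq K^2w(X)$. In particular, the tiles in $\X^n\setminus\DD^n$ are null sets for every $n$, so $\mu(\Omega)=1$.
\end{proof}

\subsection{The Variational Principle and equilibrium states}

\begin{proof}[Proof of Theorem~\ref{thm:VP}]
Let $\mu$ be the measure from Proposition~\ref{prop:measure}. Since $\mu(\Omega)=1$ and $f(\Omega)\subseteq\Omega$, we may regard $\mu$ as an element of $\MM(\Omega,F|_\Omega)$, and $h_\mu(F|_\Omega)=h_\mu(f)$. We shall show that
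\begin{equation}\label{eq:chain}
 \Ptop(F|_\Omega,\phi|_\Omega)\leq P\leq h_\mu(f)+\int\phi\dd\mu .
\end{equation}
By \eqref{eq:classical}, the last term is at most the first. So equality holds throughout, $\mu$ is an equilibrium state, and the theorem follows.

For the first inequality, fix $\varepsilon>0$ and choose $k\in\N$ with $C\Lambda^{-k}<\varepsilon$. An $(n,\varepsilon)$-separated set $E\subseteq\Omega$ is covered by $\DD^{n+k}$. By Proposition~\ref{prop:tiles}~\ref{it:cell} and~\ref{it:diam}, it has at most one point in each of these tiles. Hence
\[
 \sum_{x\in E}e^{S_n\phi(x)}\leq e^{k\|\phi\|_\infty}Z_{n+k}(F,\phi)\leq Ke^{k\|\phi\|_\infty+(n+k)P},
\]
which gives $\Ptop(F|_\Omega,\phi|_\Omega)\leq P$.

For the second inequality, let $\xi$ be the finite partition of $S^2$ into $f^{-1}(\CC)$ and the interiors of the $1$-tiles. Let $\xi_n:=\bigvee_{i=0}^{n-1}f^{-i}(\xi)$, and let $\xi_n(x)$ be its element containing $x$. Almost every $x$ lies outside $f^{-n}(\CC)$. For such an $x$, write the $n$-tile containing it as a product $X=X_0\cdots X_{n-1}$ of $1$-tiles. Then $f^i(x)\in\inte X_i$ for each $i$, so $\xi_n(x)\subseteq\bigcap_{i=0}^{n-1}f^{-i}(X_i)=X$. By \eqref{eq:gibbs} and \eqref{eq:distortion},
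\[
 -\log\mu(\xi_n(x))\geq nP-S_n\phi(x)-D-2\log K .
\]
The integral of the left-hand side is the entropy $H_\mu(\xi_n)$ of the partition $\xi_n$. Therefore
\[
 h_\mu(f)\geq\lim_{n\to+\infty}\frac1nH_\mu(\xi_n)\geq P-\int\phi\dd\mu .\qedhere
\]
\end{proof}

\section{Large deviation asymptotics for expanding Thurston maps}\label{sec:LD}

In this section $f$ and $\phi$ are as in Theorem~\ref{thm:LD}, and $p(s):=\Ptop(f,s\phi)$ for $s\in\R$.

\subsection{Exponential moments}

\begin{lemma}\label{lem:moments}
The function $p$ is finite, and for each $t\in\R$ there is a constant $M_t>0$ such that
\[
 \int e^{tS_n\phi}\dd\mu_\phi\leq M_t\,e^{n(p(1+t)-p(1))}\qquad\text{for all }n\in\N_0 .
\]
\end{lemma}

\begin{proof}
Suppose first that there is a Jordan curve $\CC\supseteq\post f$ with $f(\CC)\subseteq\CC$. We check that the subsystem $F=f$ is strongly irreducible. Given $A,B\in\X^0$, pick $x\in\inte A$ and $n\in\N$ such that the closed ball of radius $2C\Lambda^{-n}$ about $x$ lies in $\inte A$. Let $X$ be an $n$-tile containing $x$. Since $f^n(X)$ and $B$ both contain $\CC$, the tile $X$ meets $f^{-n}(B)$. By Proposition~\ref{prop:tiles}~\ref{it:cell}, it meets an $n$-tile of color $B$. That tile lies in the ball, and hence in $\inte A$.

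Thus Section~\ref{sec:thermo} applies to $F=f$ and to each potential $s\phi$, with $\Omega=S^2$. It shows that $p(s)=P(F,s\phi)$, which is finite. The measure constructed there for $\phi$ is an equilibrium state, so it equals $\mu_\phi$ by Theorem~\ref{thm:unique}. By \eqref{eq:gibbs} and \eqref{eq:distortion}, every $n$-tile $X$ satisfies
\[
 \int_Xe^{tS_n\phi}\dd\mu_\phi\leq K^2e^{D-np(1)}\exp\Bigl(\max_XS_n\bigl((1+t)\phi\bigr)\Bigr).
\]
Now sum over $X\in\X^n$. Proposition~\ref{prop:key}, applied to the potential $(1+t)\phi$, bounds $Z_n(F,(1+t)\phi)$ by a constant times $e^{np(1+t)}$. This proves the lemma in the present case.

In general, Proposition~\ref{prop:curve} provides an iterate $g=f^q$ with an invariant Jordan curve containing $\post g$, and shows that $\Phi:=S_q\phi$ is H\"older continuous in a visual metric for $g$. By \eqref{eq:iterate}, we have $\Ptop(g,s\Phi)=qp(s)$, and $\mu_\phi$ is the equilibrium state for $g$ and $\Phi$. So $p$ is finite, and the first case gives a constant $M_t'$ with
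\[
 \int e^{tS_{mq}\phi}\dd\mu_\phi=\int e^{tS^g_m\Phi}\dd\mu_\phi\leq M_t'\,e^{mq(p(1+t)-p(1))}\qquad\text{for all }m\in\N_0 .
\]
For $mq\leq n<(m+1)q$ we have $|S_n\phi-S_{mq}\phi|\leq q\|\phi\|_\infty$. The lemma follows with $M_t:=M_t'\exp\bigl(q|t|\,\|\phi\|_\infty+q|p(1+t)-p(1)|\bigr)$.
\end{proof}

\subsection{The rate function}

By \eqref{eq:classical}, the function $I$ in \eqref{eq:rate} is non-negative, and $I(\gamma_\phi)=0$. It is finite because $p(1)$ is finite, and convex because entropy is affine.

\begin{lemma}\label{lem:rate}
For each $\alpha\in(\amin,\amax)$ there exists $t\in\R$ such that
\[
 t(\alpha-\gamma_\phi)\geq0\qquad\text{and}\qquad p(1+t)-p(1)\leq t\alpha-I(\alpha).
\]
\end{lemma}

\begin{proof}
The convex function $I$ has a supporting line at the interior point $\alpha$. That is, for some $t\in\R$,
\[
 I(\eta)\geq I(\alpha)+t(\eta-\alpha)\qquad\text{for all }\eta\in[\amin,\amax].
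\]
The choice $\eta=\gamma_\phi$ gives $t(\alpha-\gamma_\phi)\geq I(\alpha)\geq0$. For $\nu\in\MM(S^2,f)$ and $\eta:=\int\phi\dd\nu$, the definition of $I$ gives
\[
 h_\nu(f)+(1+t)\eta-p(1)\leq t\eta-I(\eta)\leq t\alpha-I(\alpha).
\]
Take the supremum over $\nu$ and use \eqref{eq:classical}.
\end{proof}

\subsection{Proof of the large deviation asymptotics}

\begin{proof}[Proof of Theorem~\ref{thm:LD}]
If $\alpha=\gamma_\phi$, then $I(\alpha)=0$ and we may take $C_\alpha=1$. Otherwise let $t$ be given by Lemma~\ref{lem:rate}, so that $t=|t|\sgn(\alpha-\gamma_\phi)$. On the set $E_n$ whose measure is to be estimated, we then have $t(S_n\phi-n\alpha)\geq0$. By Lemmas~\ref{lem:moments} and~\ref{lem:rate},
\[
 \mu_\phi(E_n)\leq e^{-nt\alpha}\int e^{tS_n\phi}\dd\mu_\phi
 \leq M_t\,e^{n(p(1+t)-p(1)-t\alpha)}\leq M_t\,e^{-nI(\alpha)} .\qedhere
\]
\end{proof}

\begin{thebibliography}{DPTUZ21}

\bibitem[BM17]{BM17} M.~Bonk and D.~Meyer, \emph{Expanding Thurston maps}, Math. Surveys Monogr. 225, Amer. Math. Soc., Providence, RI, 2017.

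\bibitem[Bo74]{Bo74} R.~Bowen, Some systems with unique equilibrium states, \emph{Math. Systems Theory} 8 (1974), 193--202.

\bibitem[Bo75]{Bo75} R.~Bowen, \emph{Equilibrium states and the ergodic theory of Anosov diffeomorphisms}, Lecture Notes in Math. 470, Springer, Berlin, 1975.

\bibitem[Ch52]{Ch52} H.~Chernoff, A measure of asymptotic efficiency for tests of a hypothesis based on the sum of observations, \emph{Ann. Math. Statist.} 23 (1952), 493--507.

\bibitem[CT20]{CT20} V.~Climenhaga and D.~J.~Thompson, Beyond Bowen's specification property, arXiv:2009.09256.

\bibitem[DPTUZ21]{DPTUZ21} T.~Das, F.~Przytycki, G.~Tiozzo, M.~Urba\'nski, and A.~Zdunik, Thermodynamic formalism for coarse expanding dynamical systems, \emph{Comm. Math. Phys.} 384 (2021), 165--199.

\bibitem[HP09]{HP09} P.~Ha\"issinsky and K.~M.~Pilgrim, Coarse expanding conformal dynamics, \emph{Ast\'erisque} 325 (2009).

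\bibitem[Ka61]{Ka61} J.~Karush, A simple proof of an inequality of McMillan, \emph{IRE Trans. Inform. Theory} 7 (1961), 118.

\bibitem[Li18]{Li18} Z.~Li, Equilibrium states for expanding Thurston maps, \emph{Comm. Math. Phys.} 357 (2018), 811--872.

\bibitem[LS24a]{LS24a} Z.~Li and X.~Shi, Thermodynamic formalism for subsystems of expanding Thurston maps~II, arXiv:2404.07247.

\bibitem[LS24b]{LS24b} Z.~Li and X.~Shi, Entropy density and large deviation principles without upper semi-continuity of entropy, arXiv:2406.01712.

\bibitem[LSZ23]{LSZ23} Z.~Li, X.~Shi, and Y.~Zhang, Thermodynamic formalism for subsystems of expanding Thurston maps and large deviations asymptotics, arXiv:2312.15822.

\bibitem[LZ23]{LZ23} Z.~Li and T.~Zheng, Prime orbit theorems for expanding Thurston maps: Dirichlet series and orbifolds, arXiv:2312.05514.

\bibitem[Mi76]{Mi76} M.~Misiurewicz, A short proof of the variational principle for a $\mathbb Z_+^N$ action on a compact space, \emph{Ast\'erisque} 40 (1976), 147--157.

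\bibitem[Wa82]{Wa82} P.~Walters, \emph{An introduction to ergodic theory}, Grad. Texts in Math. 79, Springer, New York, 1982.

\end{thebibliography}

\end{document}
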